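# Recovery patterns fix self-dual CSS codes and the dimensions in which they exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song and Cao proved that the recovery patterns of Steane's code and of the seven-qudit color code restrict the local dimension and force a stabilizer code. They asked whether these codes are unique and which other patterns are rigid. We classify all codes, stabilizer or not, that have the pattern of any connected binary self-dual code of length at least four. They exist exactly in dimensions $2^k$. If the binary code is 3-connected, every such code consists of $k$ copies of the qubit code, up to local unitaries. Otherwise all of them are concatenations, and some are not stabilizer codes. The proof gives a rigidity criterion that refers to no field. With it we classify the codes that have the pattern of a planar color code on a 4-connected triangulation, and we find for each prime $p$ a pattern that exists exactly in dimensions $p^k$. The ternary Golay code is also determined by its pattern. Only entropies are assumed, with no bound on the dimensions of the shares.

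## I. Introduction

The recovery pattern of a quantum code is the list of sets of sites from which the encoded system can be reconstructed. In secret sharing this list is the specification [2]. One would like to know which local dimensions can meet it, and in how many ways. The answer cannot in general be found within the stabilizer formalism: in dimension 6, the pattern "any two of three sites" is met only by nonstabilizer codes [1,3].

Song and Cao [1, Theorem 1] found two patterns on seven sites that leave no such freedom. Steane's pattern requires a dimension $D=2^k$, that of the qutrit color code requires odd $D$, and both force a stabilizer code up to local unitaries. Their proof uses the planes and directions of the cube. They left open whether the codes are unique for $D\ge3$, and whether the patterns of other matroids are rigid.

Here we settle uniqueness for both patterns, and we settle rigidity for all binary self-dual codes. The only source of nonstabilizer codes in the binary case is concatenation, where an arbitrary unitary can be inserted between the layers. Without it, the pattern determines the code. This covers, for instance, the 23-qubit Golay code. We also extend both halves of the theorem of Song and Cao from the prime 2 to every prime, and from the smallest color code to color codes of any size.

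The method is to treat the support projector of a minimal correlated set of sites as a multipartite state in its own right. Certain triples of such sets produce cuts of minimal entanglement in this state. Strong subadditivity refines crossing minimal cuts down to pairs of sites, and the pairs yield Weyl operators. No step uses a computer.

## II. Results

### A. Patterns and their realizations

Throughout, $M$ is a connected matroid on a set $E$ of $n\ge4$ systems that is *identically self-dual*: the complement of every basis is a basis [6]. Write $r$ for its rank function and
$$\lambda(X)=2r(X)-|X|=\lambda(E\setminus X).$$
Connectedness means $\lambda(X)>0$ for $\emptyset\ne X\ne E$, so all pairs are independent. The matroid is *3-connected* if $\lambda(X)\ge2$ whenever $2\le|X|\le n-2$. If $M$ is the matroid of a linear code, its circuits are the minimal supports of nonzero words.

Choose a reference $R\in E$. The *pattern* of $M$ consists of the sets $T\subseteq E\setminus R$ with $r(T\cup R)=r(T)$. An *ideal scheme* for it is a pure or mixed state of finite-dimensional systems such that

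- $I(R;T)=2S(R)>0$ for $T$ in the pattern, and $I(R;T)=0$ for all other $T$;
- $S(e)\le S(R)$ for every $e\in E$.

A code that encodes one qudit into $n-1$ qudits of the same dimension, and corrects the erasure of every set outside the pattern, gives such a scheme. A *realization* of $M$ is a pure state with $S(X)=t\lambda(X)$ for all $X$ and some $t>0$. Logarithms are to base 2.

**Proposition 1 (Entropies fix the dimension).** *The ideal schemes are exactly the realizations. In a realization, $D=2^t$ is an integer, and every system is maximally mixed on a subspace of dimension $D$.*

We restrict each system to that subspace and call $D$ the *dimension* of the realization. Two realizations are *equivalent* if they differ by a unitary on each system. We call $M$ *rigid* if all its realizations are equivalent to stabilizer states.

### B. Every binary pattern needs a power of two

For a code $\mathcal C$, let $|\mathcal C\rangle$ be the uniform superposition of its words. To *concatenate* two realizations of the same dimension, choose one system from each and project these two onto any maximally entangled state.

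**Theorem 1 (Binary patterns).** *Let $M$ be the matroid of a binary self-dual code $\mathcal C$, with $M$ connected and $n\ge4$.*

1. *A realization of dimension $D$ exists if and only if $D=2^k$ with $k\ge1$.*
2. *If $M$ is 3-connected, every realization is equivalent to $|\mathcal C\rangle^{\otimes k}$.*
3. *Otherwise $M$ is the 2-sum of two smaller matroids of the same kind, and its realizations are exactly the concatenations of theirs. For every $k\ge1$, some are not equivalent to stabilizer states.*

*In particular, $M$ is rigid if and only if it is 3-connected.*

The theorem covers every CSS code of qubits that encodes one qubit into $n-1\ge3$, has no superfluous site, and in which every set of sites either recovers the qubit or learns nothing. Indeed, the entropies of a CSS state are $r(X)+r^*(X)-|X|$, with $r^*$ the dual rank function. The last condition therefore says that a matroid and its dual have the same pattern, so they are equal by Lehman's theorem (Sec. IV A).

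For the extended Hamming code, part 2 says that every code with Steane's pattern consists of copies of Steane's code. The extended binary Golay code is also 3-connected: a set of at most 12 coordinates supports a subcode of dimension at most 2, and a set of fewer than 8 supports no nonzero word.

Two consequences follow. First, entanglement never enlarges the set of dimensions for a binary pattern. The proof exhibits a Fano minor in $M$, so ideal classical schemes need $D=2^k$ as well [8]. Second, $t\lambda$ is an entropy vector only for integer $t$, although the whole ray lies in the closure of the set of entropy vectors, which is a cone [9].

### C. A criterion for rigidity

A *theta* is a triple $(A,B,Z)$ of disjoint nonempty sets whose union contains exactly three circuits, $A\cup B$, $A\cup Z$ and $B\cup Z$. We then call $A|B$ a *theta split* of the circuit $A\cup B$. Two splits of a set *cross* if each side of one meets both sides of the other.

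A circuit $C$ is *braced* if $|C|\ge4$ and every split of $C$ with at least two elements on each side is crossed by a theta split.

**Theorem 2 (Rigidity criterion).** *If $M$ has braced circuits $C_1,\dots,C_{n/2}$, none contained in the union of its predecessors, then $M$ is rigid.*

No representability is assumed. In a 3-connected binary $M$, every circuit turns out to be braced.

### D. Every prime has its own pattern

For an integer $(n/2)\times n$ matrix $G$ and a finite abelian group $H\neq0$, put
$$|G,H\rangle\propto\sum_{h\in H^{n/2}}|hG\rangle .$$
Suppose $G$ represents $M$ over some field. We call $H$ *admissible* if its exponent is coprime to the maximal minors of $G$ at the bases of $M$ and divides all other maximal minors.

For an integer $s\ge2$, let $G_s$ have the $2s+4$ columns $(1,x)$, where $x\in\mathbb Z^{s+1}$ runs over $0$, the all-ones vector $\mathbf 1$, the unit vectors $e_j$ and the vectors $\mathbf 1-e_j$. It generates the generalized cube code of Ref. [1].

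**Theorem 3 (Every prime).**

1. *Let $p$ be prime. The matroid of $G_p$ over $\mathrm{GF}(p)$ has a realization of dimension $D$ exactly when $D=p^k$. The realization is unique up to equivalence.*
2. *The matroid of $G_s$ over $\mathbb Q$ has a realization of dimension $D$ exactly when every prime factor of $D$ exceeds $s$. In that case $H\mapsto|G_s,H\rangle$ is a bijection from the isomorphism classes of abelian groups of order $D$ to the equivalence classes of realizations.*

For $p=s=2$ these are the two patterns of Ref. [1]. Thus a code of odd dimension $D$ with the pattern of the seven-qudit color code is unique exactly when $D$ is squarefree. For $D=9$ there are two.

Next take a 4-connected triangulation of the sphere with 3-colorable vertices, and let $E$ be its set of triangles. Let $N_v$ be the set of triangles at a vertex $v$. Let the rows of $G$ be the indicator vectors of the $N_v$, with two adjacent vertices omitted. With one triangle as the reference, $|G,\mathbb Z_d\rangle$ is a triangular color code [10]. The octahedron gives the code on seven sites.

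**Theorem 4 (Color codes).** *Over any field, the matroid of this $G$ is identically self-dual, connected and rigid. Up to equivalence its realizations are exactly the states $|G,H\rangle$ with $H$ admissible, and nonisomorphic groups give inequivalent states.*

### E. A rigid pattern without thetas

The criterion is not necessary. The matroid of the extended ternary Golay code has no theta at all.

**Theorem 5 (Ternary Golay code).** *The pattern of the $[[11,1,5]]_3$ Golay code has an ideal scheme of dimension $D$ exactly when $D=3^k$. Every such scheme is equivalent to $k$ copies of that code.*

## III. Discussion

For binary patterns the classification is complete. Its natural companion would say that every 3-connected, identically self-dual ternary matroid is rigid, apart from the uniform matroid $U_{2,4}$ of the "two of three" pattern. Theorems 3–5 prove this for the ternary cube codes, the color codes above and the Golay code. We have not proved it in general.

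The obstacle is a set of nullity two that contains four circuits rather than three. Such a set need not, by itself, produce a cut of minimal entanglement. For the Golay code we get around this with the Mathieu group.

All our results concern exact recovery. Explicit bounds for approximate codes remain open.

## IV. Methods

### A. Proof of Proposition 1

The first part follows Ref. [1] and uses two published results.

- *Matúš* [4, Sec. 4 and Theorem 2]. Let $h$ be a polymatroid with $h(R)>0$ and $h(T\cup R)-h(T)\in\{0,h(R)\}$ for all $T$. Suppose every $e\ne R$ lies in a minimal $T$ with value $0$. Then $h(e)\ge h(R)$. If equality holds for all $e$, then $h$ is a multiple of a matroid rank function.
- *Lehman* [7]. A connected matroid is determined by its circuits through one element.

For an ideal scheme, $h(X)=S(X)+\sum_{e\in X}S(e)$ is a polymatroid, and $h(T\cup R)-h(T)=2S(R)-I(R;T)$. The two results give $h=2S(R)\,r$. Hence $S=S(R)\lambda$, and the state is pure. The converse is immediate.

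Now let $\Psi$ be a realization, and restrict each system to the support of its marginal $\rho_e$. Entropy is additive on independent sets, so their marginals are products of full rank. Put $\kappa_e=\log\rho_e$. For a basis $B$, purity gives
$$\sum_{e\in B}\kappa_e\Psi=\sum_{e\notin B}\kappa_e\Psi .$$
Given $e$, choose $B\ni e$ and $f\notin B$ such that exchanging $e$ for $f$ gives a basis. Subtracting the two identities yields $\kappa_e\Psi=\kappa_f\Psi$. Since $\rho_{ef}$ has full rank, $\kappa_e\otimes1=1\otimes\kappa_f$. So $\kappa_e$ is a scalar. ∎

### B. Projections

Fix a realization $\Psi$ of dimension $D$, and put $q=D^2$. Let $\mathcal B_X$ be the algebra of operators on $X$, and let $\tau$ be the normalized trace.

If $X$ is independent, $a\mapsto a\Psi$ is an isometry on $(\mathcal B_X,\tau)$. In particular, *an operator on an independent set is determined by its action on $\Psi$*. We use this repeatedly.

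Let $\Pi_X$ be the support projector of $\rho_X$. The projector onto $K_X=\mathcal B_X\Psi$ is $P_X=1_X\otimes\Pi_{E\setminus X}$.

**Lemma 1 (Traces).** *For all $X$ and $Y$,*
$$\dim K_X=q^{r(X)},\qquad \rho_X=D^{-\lambda(X)}\Pi_X,\qquad \operatorname{Tr}P_XP_Y=q^{r(X)+r(Y)-r(X\cup Y)}.$$
*If $X,Y$ are modular, that is, $r(X)+r(Y)=r(X\cup Y)+r(X\cap Y)$, then $P_XP_Y=P_{X\cap Y}$.*

*Proof.* Let $J$ be a maximal independent subset of $X$, and let $e\in X\setminus J$. The entropies show that $e$ is uncorrelated with $E\setminus(J\cup e)$. By uniqueness of purifications, each unitary on $e$ acts on $\Psi$ as some unitary on $J$ does. So $\mathcal B_e$ preserves $K_J$, and $K_X=K_J$ has dimension $q^{r(X)}$.

It follows that $\rho_X$ has rank $D^{\lambda(X)}$. Its entropy then forces a flat spectrum. Taking partial traces,
$$\operatorname{Tr}P_XP_Y=D^{\lambda(X)+\lambda(Y)+|X\cap Y|}\operatorname{Tr}\rho_{E\setminus(X\cup Y)}^2,$$
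which is the stated value. For a modular pair, this value is the dimension of the common subspace $K_{X\cap Y}$. So $K_X$ and $K_Y$ are orthogonal modulo that subspace. ∎

### C. Tight splits

Let $C=A\sqcup B$ be a circuit, with $A,B$ nonempty. Let $W_A\subseteq\mathcal B_A$ be the span of the $A$-factors in an operator Schmidt decomposition of $\Pi_C$. It is closed under adjoints, and $W_{A\cup A'}\subseteq W_A\otimes W_{A'}$ for disjoint $A,A'$.

For $x\in\mathcal B_C$ we have $\langle\Psi|x|\Psi\rangle=q\,\tau(\Pi_Cx)$. So $W_A\Psi$ is the range of $P_AP_B$. Moreover, the unit vector
$$\Theta_C=\sqrt q\,\Pi_C\in\bigotimes_{e\in C}(\mathcal B_e,\tau)$$
has Schmidt coefficients $t_i/\sqrt q$ across $A|B$, where the $t_i\le1$ are the nonzero singular values of $P_AP_B$. Since $\sum t_i^2=q$, we get
$$\dim(K_A\cap K_B)\le q\le\dim W_A,$$
and the entanglement entropy of $\Theta_C$ across $A|B$ is at least $\log q$.

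Each of these three bounds is attained exactly when all $t_i=1$. We then call $A$ and $B$ *tight*. Single elements are tight, because $\dim\mathcal B_e=q$.

For tight $A$ we have $W_A\Psi=W_B\Psi=K_A\cap K_B$. Define the *mirror* $\theta:W_A\to W_B$ by $\theta(a)\Psi=a\Psi$. Then $aa'\Psi=\theta(a')\theta(a)\Psi$. So $W_A$ is a unital $*$-algebra and $\theta$ is an anti-isomorphism. It preserves adjoints, because $\theta(a)=q\,\tau_A(\Pi_Ca)$, with $\tau_A$ the normalized partial trace.

**Lemma 2 (Uncrossing and thetas).**

1. *If $A,A'\subset C$ are tight, $A\cap A'\neq\emptyset$ and $A\cup A'\ne C$, then $A\cap A'$ and $A\cup A'$ are tight.*
2. *For a theta $(A,B,Z)$, the set $A$ is tight in both $A\cup B$ and $A\cup Z$. The algebra $W_A$ is the same for both circuits and is commutative. In particular, $|A|\ge2$.*

*Proof.* Part 1 is strong subadditivity for $\Theta_C$, combined with the lower bound $\log q$.

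For part 2, the union of a theta has nullity two, so $A\cup B$ and $A\cup Z$ are modular. Hence
$$P_BP_Z=P_BP_{A\cup B}P_{A\cup Z}P_Z=P_BP_AP_Z .$$
Both $P_BP_Z$ and $P_AP_Z$ have squared Hilbert–Schmidt norm $q$. So the range of $P_AP_Z$ lies in $K_A\cap K_B$. The first of these spaces has dimension at least $q$ and the second at most $q$, so they are equal. This proves tightness and the equality of the algebras.

For $a,a'\in W_A$, choose $b\in\mathcal B_B$ and $z\in\mathcal B_Z$ with $a\Psi=b\Psi$ and $a'\Psi=z\Psi$. Then $aa'\Psi=zb\Psi=bz\Psi=a'a\Psi$. Finally, $\mathcal B_e$ is not commutative, so $|A|\ge2$. ∎

**Lemma 3 (Tight pairs).** *In a braced circuit $C$, the tight pairs form a connected graph on $C$ with all degrees at least two.*

*Proof.* We show by induction that every tight $X$ with $|X|\le|C|-2$ is connected by the tight pairs inside it. This is clear for $|X|\le2$.

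For $|X|\ge3$, a crossing theta split divides $X$ into tight sets $X_1,X_2$, with $|X_1|\ge2$, say. Take a theta split that crosses $X_1|(C\setminus X_1)$, and a side $T$ of it that meets $X_2$. Put $Y=X\cap T$ if $X\cup T\ne C$, and $Y=C\setminus T$ otherwise. In both cases $Y$ is a tight proper subset of $X$ that meets $X_1$ and $X_2$. By induction $X_1$, $X_2$ and $Y$ are connected, so $X$ is too.

Applying this to the sides of two crossing theta splits shows that $C$ is connected. A tight pair $\{e,f\}$ is crossed by a theta split. The side containing $e$ is connected and has at least two elements, so $e$ has a neighbor other than $f$. ∎

### D. From tight pairs to stabilizers

**Lemma 4 (Symmetries of a pair).** *Let a tight pair $\{e,f\}\subset C$ be crossed by a theta split. Then there are $q$ unitaries $U_j^e\otimes U_j^f$ that commute with $\Pi_C$ and whose factors form linear bases of $\mathcal B_e$ and $\mathcal B_f$.*

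*Proof.* Let the theta be $(A,B,Z)$, with $A=A_0\sqcup f$ and $B=B_0\sqcup e$. By uncrossing, $A_0$ and $B_0$ are tight. By Lemma 2, the minimal projections of $W_A$, $W_B$ and $W_Z$ can be numbered so that
$$p_j^A\Psi=p_j^B\Psi=p_j^Z\Psi=:\Psi_j\qquad(j=1,\dots,q).$$

For $y\in W_{A_0}$, the mirror lies in $\mathcal B_f\otimes W_B$. Write
$$\theta(y)=\sum_j\alpha_j(y)\otimes p_j^B .$$
Each $\alpha_j:W_{A_0}\to\mathcal B_f$ is a unital $*$-antihomomorphism. Applying $p_j^Z$ to $y\Psi=\theta(y)\Psi$ gives $y\Psi_j=\alpha_j(y)\Psi_j$.

If $\alpha_j(y)=0$, then $yp_j^B\Psi=0$. Since $A_0\cup B$ is independent, $y=0$. Both algebras have dimension $q$, so $\alpha_j$ is bijective. Automorphisms of $\mathcal B_f$ are inner, and therefore
$$\alpha_j(y)=U_j^f\,\alpha_1(y)\,U_j^{f\dagger}$$
for some unitaries $U_j^f$.

Now project $y\Psi=\theta(y)\Psi$ onto $K_f$. The sets $A$ and $B\cup f$ are independent, so $\tau(y)1=\sum_j\tau(p_j^B)\alpha_j(y)$. Thus $a\mapsto\sum_j\tau(p^B_j)U^f_jaU_j^{f\dagger}$ is the completely depolarizing channel. Its Choi matrix has rank $q$, so the $U_j^f$ form a basis.

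In the same way we obtain $\beta_j:W_{B_0}\to\mathcal B_e$ and a basis of unitaries $U_j^e$.

Finally let $x\in W_{ef}$. Its mirror lies in $W_{A_0}\otimes W_{B_0}$. Applying $p_j^Z$ to $x\Psi=\theta(x)\Psi$ gives
$$x\Psi_j=(\alpha_j\otimes\beta_j)(\theta(x))\,\Psi_j .$$
The set $Z\cup\{e,f\}$ is independent, so $x=(\alpha_j\otimes\beta_j)(\theta(x))$ for every $j$. Comparing $j$ with $1$ shows that $x$ commutes with $U_j^e\otimes U_j^f$. Since $\Pi_C\in W_{ef}\otimes\mathcal B_{C\setminus\{e,f\}}$, so does $\Pi_C$. ∎

A *Weyl basis* is a linear basis of unitaries whose scalar multiples form a group that is abelian modulo scalars. The quotient $V$ is its group of *labels*. We use the following standard facts (Ref. [11]; see also Step 5 in the proof of Ref. [1, Theorem 1]).

- The basis is orthogonal, and commutators define a nondegenerate alternating form on $V$.
- $V=H\oplus H'$ for isotropic subgroups $H\cong H'$.
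- For any such splitting there is an orthonormal basis indexed by $H$ in which, up to phases, $H$ acts by shifts and $H'$ by characters.

**Lemma 5 (Two bases).** *Let $(U_j)$ and $(U'_k)$ be bases of $\mathcal B_e$ that consist of unitaries. Suppose each $U_j$ commutes with each $U'_k$ up to a scalar. Then they are the same Weyl basis, up to phases and order.*

*Proof.* The $U'_k$ are joint eigenvectors of the conjugations by the $U_j$. Their eigenvalue lists differ, because an operator that commutes with all $U_j$ is a scalar. So every joint eigenvector is a multiple of some $U'_k$.

The conjugations are simultaneously diagonal, so they commute. Hence the $U_j$ commute with each other up to scalars. The $U_j$, their products and their inverses are therefore joint eigenvectors. ∎

Call a circuit *stabilized* if $\Psi$ is fixed by $q$ product unitaries supported on it whose factors form a basis at each of its elements.

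**Lemma 6 (Stabilized circuits).**

1. *If $\Pi_C$ is a linear combination of at most $q$ pairwise orthogonal unitaries, then there are exactly $q$, and each fixes $\Psi$ up to a phase.*
2. *A braced circuit is stabilized by products of elements of Weyl bases.*
3. *Two distinct stabilized circuits give the same Weyl basis at each common element.*

*Proof.* (1) We have $\Pi_C=q^{-1}\sum_u c_uu$ with $c_u=\langle\Psi|u^\dagger|\Psi\rangle$. Here $|c_u|\le1$ and $\sum_u|c_u|^2=q$.

(2) Take two tight pairs that meet in $e$, and one symmetry from Lemma 4 for each. Their group commutator acts on $e$ alone and commutes with $\Pi_C$. Since $W_e=\mathcal B_e$, it is a scalar. By Lemmas 3 and 5, all tight pairs at $e$ define one Weyl basis.

Multiplying symmetries along a spanning tree gives $q^{|C|-1}$ Weyl operators with distinct labels that commute with $\Pi_C$. At most $q$ Weyl operators on $C$ commute with all of these, and $\Pi_C$ lies in their span. So part 1 applies. The resulting $q$ stabilizers have distinct labels at each $e$, because $C\setminus e$ is independent.

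(3) Take one stabilizer from each circuit. Their commutator fixes $\Psi$ and is supported on the intersection, which is independent. So it equals $1$. The factors therefore commute up to scalars, and Lemma 5 applies. ∎

*Proof of Theorem 2.* The union of the $C_j$ has nullity at least $n/2$, so it is $E$. Lemma 6 gives one Weyl basis on each system. Each $C_j$ has an element outside its predecessors, so the products of the stabilizers have at least $q^{n/2}=D^n$ distinct labels. A group of Weyl operators that fixes a nonzero vector is abelian and has no nontrivial scalar. Its fixed space has dimension $D^n$ divided by its order. Hence $\Psi$ is a stabilizer state. ∎

### E. Labels

Let a realization be a stabilizer state, with label group $L\le\bigoplus_eV_e$. The stabilizer entropy formula gives
$$|\mathrm{pr}_XL|=q^{r(X)},\qquad |L_X|=q^{|X|-r(X)},$$
where $L_X$ consists of the labels supported in $X$. For a circuit $C$, the group $L_C$ therefore projects bijectively onto each $V_e$ with $e\in C$. We use two rules.

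**(T)** For a theta $(A,B,Z)$, we have $\mathrm{pr}_AL_{A\cup B}=\mathrm{pr}_AL_{A\cup Z}$. Both groups label the Weyl operators that span $W_A$.

**(S)** Let $[\,1\mid\Phi^0]$ represent $M$ over a field, with the identity on a basis $B$. Then $L=\{(u,u\Phi)\}$ for a matrix of homomorphisms $\Phi_{bf}:V_b\to V_f$. Row $b$ describes $L_C$, where $C$ is the support of row $b$ of $[\,1\mid\Phi^0]$. So $\Phi_{bf}$ is an isomorphism where $\Phi^0_{bf}\ne0$, and is zero elsewhere. If a square submatrix $\Phi^0[I,J]$ is singular, then $(B\setminus I)\cup J$ has rank below $n/2$, so *$\Phi[I,J]$ has a kernel of order at least $q$*.

In particular, take a singular $2\times2$ submatrix of $\Phi^0$ without zeros. If one row or column of the corresponding block of $\Phi$ consists of identities, then the other two entries are equal.

**Lemma 7 (Normal form).** *Let the integer matrix $G$ represent $M$ over a field.*

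1. *For admissible $H$, the state $|G,H\rangle$ is a realization of dimension $|H|$. Nonisomorphic groups give inequivalent states.*
2. *If the $V_e$ can be identified with one group $V$ so that $L=V^{n/2}G$, then $\Psi$ is equivalent to $|G,H\rangle$ for an admissible $H$ with $V\cong H\oplus H$.*

*Proof.* (1) Let $N$ be the exponent of $H$, and let $G_B$ be the submatrix on a basis $B$. By Cramer's rule, the entries of $G_B^{-1}G$ over $\mathbb Z_N$ are units or zero, as the fundamental circuits of $M$ prescribe. So the projection of $H^{n/2}G$ to $X$ has order $|H|^{r(X)}$. The entropy of the CSS state on $X$ is therefore $(r(X)+r(E\setminus X)-r(E))\log|H|=\lambda(X)\log|H|$.

Consider all product unitaries on a fixed circuit that fix this state. Each element of the circuit lies on a second circuit. By the commutator argument of Lemma 6(3), these unitaries are Weyl operators. So they form a group isomorphic to $H\oplus H$. This group is an invariant of the equivalence class, and it determines $H$.

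(2) Let $N$ be the exponent of $V$. For a basis $B$, the matrix $G_B$ acts bijectively on $V^{n/2}$, so its determinant is coprime to $N$. On a circuit, one coordinate of $L$ is determined by the others. Its column is then a combination of theirs modulo $N$, so all other maximal minors vanish modulo $N$. Thus $V$ is admissible.

Let $\omega_e$ be the commutator form at $e$, written additively. Suppose $b\in B$ lies in the fundamental circuit of $f\notin B$. Row $b$ of $G_B^{-1}G$ and row $f$ of $G_{E\setminus B}^{-1}G$ overlap exactly in $\{b,f\}$, where their entries are units. Since $L$ is isotropic, $\omega_f$ is a unit multiple of $\omega_b$. By connectedness, all the forms are unit multiples of one of them.

So a single splitting $V=H\oplus H'$ is isotropic at every system. In the corresponding bases, $L$ consists of the shifts by $H^{n/2}G$ and the characters that are trivial on this code. These are the labels of $|G,H\rangle$. Stabilizer states with the same labels differ by a Weyl operator. ∎

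### F. Relation to earlier work

The closest result is Theorem 1 of Song and Cao [1]. We take from them the reduction through the theorems of Matúš and Lehman, the plan of extracting error bases from entropy equalities, the Fano computation, and the matrices $G_s$. Lemma 5 is a variant, for two bases, of their lemma on commuting unitary bases. Lemma 2(2) takes over the role that the structure of equality in strong subadditivity [12] plays in their proof.

The schemes $|\mathcal C\rangle$ are due to Sarvepalli and Raussendorf [5]. Projectors on minimal supports were used by Rains [13], who also proved uniqueness of the five-qubit code, and by Van den Nest, Dehaene and De Moor [14] to compare stabilizer states. The recent uniqueness results of Refs. [15,16] concern states that are already assumed to be stabilizer or CSS states.

Tightness amounts to the vanishing of the Markov gap, which was characterized by Zou et al. [17]. Uncrossing is the classical technique for minimum cuts [18]. Supplementary Lemma 1 is in the spirit of Tutte's theory of bridges [19], and the normalization after it adapts the proof of unique representability of binary matroids [6]. The algebras attached to commuting projectors in Supplementary Note 3 follow Bravyi and Vyalyi [20].

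## Supplementary Information

### Supplementary Note 1. Binary patterns (Theorem 1)

We identify binary words with their supports. Circuits have even size, hence at least four elements.

**Supplementary Lemma 1.** *If $M$ is binary and 3-connected, every circuit is braced.*

*Proof.* Let $C=X\sqcup Y$ with $|X|,|Y|\ge2$. For a word $w$, let $\xi(w)$ be $w\cap X$ modulo $\{\emptyset,X\}$, and let $\eta(w)$ be $w\cap Y$ modulo $\{\emptyset,Y\}$. Both maps are linear.

Choose a basis for which $C$ is a fundamental circuit. Let $w_1,\dots,w_{n/2-1}$ be the other fundamental circuits. Each has a private element outside $C$. Join two of them by an edge if they meet outside $C$.

*Case 1: on every component of this graph, $\xi$ or $\eta$ vanishes.* Let $E_1$ consist of $X$ and the sets $w_i\setminus C$ from the components on which $\eta$ vanishes. After adding $C$ if necessary, each $w_i$ lies in $E_1$ or in $E\setminus E_1$. These two sets then have total nullity at least $n/2-1$. So $\lambda(E_1)\le1$, contrary to 3-connectedness.

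*Case 2: some path joins a word with $\xi\ne0$ to a word with $\eta\ne0$.* Take a shortest such path, possibly a single word, and let $w$ be the sum of its words. By minimality, $\xi(w)\ne0$, $\eta(w)\neq0$, and the path is induced.

By the private elements, a word supported in $C\cup w$ is, modulo $C$, the sum of some words of the path. An element outside $C$ shared by two consecutive words lies in no other word of the path, so it is not in $w$. The sum must therefore use both of these words or neither.

So the only words in $C\cup w$ are $0$, $C$, $w$ and $w+C$. Hence $(C\cap w,\,C\setminus w,\,w\setminus C)$ is a theta, and its split crosses $X|Y$. ∎

*Proof of part 2.* Theorem 2, applied to the fundamental circuits of a basis, shows that $\Psi$ is a stabilizer state. We apply (S) to a generator matrix $[\,1\mid\Phi^0]$ of $\mathcal C$.

Some three rows have an odd common intersection. Otherwise the intersection of any two words would lie in $\mathcal C^\perp=\mathcal C$. Distinct circuits would then be disjoint, which is impossible for connected $M$ with $n\ge4$.

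Pairwise intersections of rows are even. So on these three rows, $\Phi^0$ has columns $111$, $110$, $101$ and $011$. With the unit columns they form a Fano minor. Identify the label groups so that the column $111$ consists of identities. By the $2\times2$ rule, the same can then be done for the other three columns. These three form a singular matrix, so by (S) the equations
$$u_1+u_2=u_1+u_3=u_2+u_3=0$$
have at least $q$ solutions. Hence $2V_e=0$ for these systems, and by connectedness for all $e$.

Now identify the label groups afresh, along a spanning tree of the bipartite graph of nonzero entries of $\Phi^0$. Call an edge *settled* once its entry of $\Phi$ is known to be the identity. The tree edges are settled.

Among the unsettled edges, choose one whose ends are closest in the settled graph. With a shortest settled path it forms an induced cycle of the whole graph. The corresponding submatrix has two ones in each row and column, so it is singular. By (S) the remaining entry is $\pm1=1$. Repeating this settles all edges, so $\Phi=\Phi^0$. Lemma 7 now applies with $H=\mathbb Z_2^k$. ∎

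*Proof of parts 1 and 3.* Let $E=X_1\sqcup X_2$ with $\lambda(X_i)=1$ and $|X_i|\ge2$. Both sizes are odd. On $X_i\cup p_i$, with $p_i$ a new element, let $\mathcal C_i$ be spanned by the all-ones word and the words of $\mathcal C$ supported in $X_i$.

The code $\mathcal C_i$ is self-dual. Its matroid $M_i$ has the same $\lambda$ as $M$ on subsets of $X_i$, so it is connected. Moreover $M$ is the 2-sum of $M_1$ and $M_2$, and $|\mathcal C\rangle$ is a concatenation of $|\mathcal C_1\rangle$ and $|\mathcal C_2\rangle$.

By Lemma 1, a realization of $M$ has $D$ equal Schmidt coefficients across $X_1|X_2$. Purifying $\rho_{X_i}$ by a system $p_i$ of dimension $D$ gives a realization of $M_i$, and $\Psi$ is a concatenation of these two. With part 2, induction gives $D=2^k$. The states $|\mathcal C\rangle^{\otimes k}$ give existence.

Conversely, concatenate any two realizations of dimension $2^k$, and let $Y=Y_1\sqcup Y_2$ with $Y_i\subseteq X_i$. One of $Y_1$ and $X_1\setminus Y_1$ is uncorrelated with $p_1$. Replacing $Y$ by its complement if necessary, assume it is $Y_1$. Then $S(Y)=S(Y_1)+S(Y_2)$. This value is the same for all concatenations, including $|\mathcal C\rangle^{\otimes k}$. So every concatenation is a realization.

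Finally, concatenate the states $|\mathcal C_i\rangle^{\otimes k}$ with a non-Clifford unitary $U$ inserted on $p_1$. Choose circuits $C_i\cup p_i$ of $M_i$. Then $C=C_1\cup C_2$ is a circuit of $M$, and
$$\rho_C=D^{-|C|}\sum_{g,h}c_{gh}\,\sigma_g^{\otimes C_1}\otimes\sigma_h^{\otimes C_2},\qquad |c_{gh}|=|\tau(\sigma_hU\sigma_gU^\dagger)|,$$
where the $\sigma_g$ are the Pauli operators of $k$ qubits.

Since $U$ is not Clifford, more than $q$ coefficients are nonzero. Choose $e_i\in C_i$. As $|C_i|\ge3$, the number of nonzero coefficients is the operator Schmidt rank of $\rho_C$ between $\{e_1,e_2\}$ and the rest of $C$. In a stabilizer realization, $\rho_C$ is a sum of only $q$ product operators. ∎

### Supplementary Note 2. Cube codes and color codes (Theorems 3 and 4)

We recognize thetas as follows. Suppose the words supported in $A\sqcup B\sqcup Z$ form a two-dimensional space, and three of them have supports $A\cup B$, $A\cup Z$ and $B\cup Z$. Then $(A,B,Z)$ is a theta.

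*Proof of Theorem 3.* Put $m=s+1$, with $s=p$ in part 1. Name the points $a_0=0$, $b_0=\mathbf 1$, $a_j=e_j$ and $b_j=\mathbf1-e_j$. Call $\ell_j=\{a_j,b_j\}$, for $0\le j\le m$, a *leg*. The words are the affine functions of $x$.

Give $a_0$ and $b_0$ the weights $s-1$ and $1-s$, and give $a_j$ and $b_j$ the weights $-1$ and $1$ for $j\ge1$. The code is self-orthogonal for these nonzero weights [1, Lemma 2]. So $M$ is identically self-dual.

The word $x_j$ is the indicator of $T_j=\{a_j\}\cup\{b_k:k\ne j\}$. The word $1-x_j$ is the indicator of the complement $T_j'$. The word $x_1-x_j$ has support $\ell_1\cup\ell_j$. For distinct $j,k\ge2$ we have three kinds of thetas:

| Union | Words supported in it are spanned by | Parts |
|---|---|---|
| $T_1\cup T_j$ | $x_1,\ x_j$ | $\{a_1,b_j\},\ \{a_j,b_1\},\ T_1\cap T_j$ |
| $T'_1\cup T'_j$ | $1-x_1,\ 1-x_j$ | $\{b_1,a_j\},\ \{b_j,a_1\},\ T'_1\cap T'_j$ |
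| $\ell_1\cup\ell_j\cup\ell_k$ | $x_1-x_j,\ x_1-x_k$ | $\ell_1,\ \ell_j,\ \ell_k$ |

The four-element circuit $\ell_1\cup\ell_j$ has two different theta splits, so it is braced. In a split of $T_1$ with both sides of size at least two, the side without $a_1$ contains some $b_j$ with $j\ge2$. Then $\{a_1,b_j\}$ crosses the split. So $T_1$ is braced, and likewise $T_1'$.

The circuits $\ell_1\cup\ell_2,\dots,\ell_1\cup\ell_m,T_1,T_1'$ show that $M$ is connected, and they satisfy the hypothesis of Theorem 2.

Identify the label groups on $T_1$ through $L_{T_1}$, and those on $T_1'$ through $L_{T'_1}$. By (T), the projection of $L_{\ell_1\cup\ell_j}$ to $\ell_1$ does not depend on $j$. Match the two identifications so that this projection is $\{(v,-v)\}$. By (T) for the first two kinds of thetas, $L_{\ell_1\cup\ell_j}=(x_1-x_j)V$. Hence $L=V^{n/2}G_s$, and Lemma 7 applies.

It remains to find the maximal minors. The two columns of each leg sum to $(2,\mathbf1)$.

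- A set that contains two legs has minor $0$.
- A set that contains exactly one leg misses exactly one. Its minor is $\pm(s-1)$ if it misses $\ell_0$, and $\pm1$ otherwise.
- A set that meets every leg once, and contains $a_0$ and $i$ of the $b_j$, has minor $\pm(i-1)$, where $0\le i\le s+1$. The symmetry $x\mapsto\mathbf1-x$ covers such sets with $b_0$ in place of $a_0$.

So the absolute values are exactly $0,1,\dots,s$. Over $\mathrm{GF}(p)$ with $s=p$, the admissible groups are those of exponent $p$. Over $\mathbb Q$, they are those of order coprime to $s!$. ∎

*Proof of Theorem 4.* Give each triangle the sign $\pm1$ according to the orientation of its three colors. Adjacent triangles have opposite signs. So the indicators of the $N_v$ span a space that is self-orthogonal for these weights.

Starting from the two omitted vertices, add the other $n/2$ vertices one at a time, each forming a triangle with two earlier ones. This is possible because the dual graph is connected. In the reverse order, no $N_v$ lies in the union of its predecessors. So $G$ has rank $n/2$, and $M$ is identically self-dual.

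Let $uv$ be an edge. Deleting $u$ and $v$ leaves a 2-connected plane graph. So the triangles outside $N_u\cup N_v$ form a disk that contains all other vertices.

Suppose a word $\sum_wy_w1_{N_w}$ vanishes on these triangles. Comparing adjacent triangles shows that $y$ is constant on each color class outside $\{u,v\}$, with constants that sum to zero. Such constants, extended to all vertices, give the zero word. So the words supported in $N_u\cup N_v$ are spanned by $1_{N_u}$ and $1_{N_v}$. Hence
$$(N_u\cap N_v,\ N_u\setminus N_v,\ N_v\setminus N_u)$$
is a theta.

The pairs $N_u\cap N_v$ connect $N_u$, and $|N_u|\ge4$. So each $N_u$ is a braced circuit, $M$ is connected, and Theorem 2 applies.

By (T), $L_{N_u}$ and $L_{N_v}$ define the same isomorphism between the label groups of the two triangles at $uv$. These isomorphisms compose to the identity around each vertex. The sphere is simply connected, so they identify all label groups consistently. Thus $L=V^{n/2}G$, and Lemma 7 finishes the proof. ∎

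### Supplementary Note 3. The ternary Golay code (Theorem 5)

We use the following standard facts [21]. The circuits are the hexads of the Steiner system $S(5,6,12)$. Complements of hexads are hexads, and the Mathieu group $M_{12}$ acts 5-transitively. Every set $F$ of eight elements splits into four pairs $F_1,\dots,F_4$ such that the hexads in $F$ are the sets $F\setminus F_i$. We abbreviate $F_1\cup F_2$ to $12$, and so on, and put $Z=E\setminus F$.

*Step 1: an algebra of dimension $q^2$.* By Lemma 1, the four projectors $P_{ijk}$ commute, and $P_{ijk}P_{ijl}=P_{ij}$. So $P_{12}P_{34}$ is the product of all four. It projects onto a space $\Lambda(F)$ of dimension $q^2$ that does not depend on the numbering of the pairs.

Let $\mathcal A\subseteq\mathcal B_{12}$ and $\mathcal A'\subseteq\mathcal B_{34}$ be the spans of the Schmidt factors of $\Pi_F$. As in Sec. IV C, they are $*$-algebras that mirror each other, with $\mathcal A\Psi=\mathcal A'\Psi=\Lambda(F)$.

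Lemma 1, applied to $Z\cup F_3$ and $Z\cup F_4$, gives $\Pi_F=\Pi_{123}\Pi_{124}=\Pi_{124}\Pi_{123}$. So the Schmidt factors of $\Pi_{123}$ and of $\Pi_{124}$ on $12$ generate commuting unital $*$-algebras $\mathcal J_3$ and $\mathcal J_4$, which together generate $\mathcal A$. Likewise $\mathcal A'$ is generated by commuting algebras $\mathcal J_1$ and $\mathcal J_2$.

*Step 2: the center of $\mathcal A$.* An element $a\in\mathcal A$ is central exactly when $a\Psi\in K_Z$. Indeed, a central $a$ commutes with $\Pi_F=P_Z$. The converse follows from the commutativity computation in Lemma 2.

Let $z$ be a minimal central projection of $\mathcal A$, with mirror $z'\in\mathcal A'$. On the range of $z'$, the algebras $\mathcal J_1$ and $\mathcal J_2$ are commuting factors, so they act on different tensor factors. Therefore the partial trace over $34$ of
$$z\Pi_F=z'\Pi_{134}\Pi_{234}$$
is a product across $F_1|F_2$. This partial trace is proportional to $z$. So $z$ is a product across $F_1|F_2$.

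*Step 3: the center is trivial.* Fix $Y=F_1\cup F_2$, and let $Q_1,\dots,Q_4$ be the pairs of $E\setminus Y$. They include $F_3$ and $F_4$. For $i\ne j$, the pairs of $Y\cup Q_i\cup Q_j$ are $Q_i$, $Q_j$ and two pairs that split $Y$. By Step 2, the center of the corresponding algebra on $Y$ is given by
$$K_Y\cap K_{Q_i\cup Q_j}\cap K_{Q_k\cup Q_l}=K_Y\cap\Lambda(E\setminus Y),$$
where $\{i,j,k,l\}=\{1,2,3,4\}$. This does not depend on $i$ and $j$.

The stabilizer of $Y$ in $M_{12}$ induces all permutations of $Y$, so all three splittings of $Y$ into pairs occur. Thus $z$ is a product across each of them, and hence a product of projections on single systems. In the same way, $z'=\bigotimes_e z'_e$.

For $e\in F_3\cup F_4$ we get $(1-z'_e)z\Psi=0$. The set $Y\cup e$ is independent, so $z'_e=1$. Therefore $\mathcal A$ is a factor.

*Step 4: stabilizers.* Now $\mathcal A\cong\mathcal J_3\otimes\mathcal J_4$, and both tensor factors have dimension at least $q$. So both have dimension $q$, and $F_3$ is tight in the hexad $123$. Every pair in every hexad arises in this way. By uncrossing, every split of a hexad $C$ is tight.

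We use the lemma of Ref. [1] on four parties with the entropies of a GHZ state. It says that a pure state of four systems of dimension $q$, with entropy $\log q$ on every system and every pair, equals $q^{-1/2}\sum_j|jjjj\rangle$ in suitable orthonormal bases.

Apply it to $\Theta_C$, with three elements $e,f,g$ as parties and the rest of $C$ as the fourth. It gives orthonormal bases such that $W_{ef}$ is spanned by the $u_j^e\otimes u_j^f$, and $W_{eg}$ by the $u_j^e\otimes u_j^g$. Up to scalars, these are the only product operators in those spaces. So the basis at $e$ does not depend on $f$ or $g$, and $\Pi_C$ is a combination of the $q$ operators $\bigotimes_{f\in C}u_j^f$.

Let $u=u_j^e\otimes u_j^f$. The $*$-algebra $W_{ef}$ contains the product operators $1$ and $u^\dagger u$. They are not orthogonal, so they are proportional. Hence all the $u_j^f$ are unitary, and by Lemma 6(1) every hexad is stabilized. Lemma 6(3) gives a Weyl basis on each system. The count in the proof of Theorem 2, applied to fundamental circuits, shows that $\Psi$ is a stabilizer state.

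*Step 5: labels.* The code has a generator matrix $[\,1\mid\Phi^0]$, where the rows and columns of $\Phi^0$ are indexed by $\{\infty\}\cup\mathbb Z_5$. The entry at $(\infty,\infty)$ is $0$, and the other entries of row and column $\infty$ are $1$. The entry at $(i,j)$ is $0$, $1$ or $-1$ for $i-j=0$, $\pm1$ or $\pm2$, respectively.

Identify the label groups so that $\Phi_{01}$ and the nonzero entries of row and column $\infty$ are identities. For $a=1,2$, the $2\times2$ rule gives $\Phi_{i,i+a}=\Phi_{i,i-a}$ and $\Phi_{j+a,j}=\Phi_{j-a,j}$. So all entries with $i-j=\pm1$ are the identity, and all entries with $i-j=\pm2$ equal one automorphism $\sigma$.

Two further submatrices of $\Phi^0$ are singular over $\mathrm{GF}(3)$: rows $0,1$ with columns $2,4$, and rows $\infty,0,1$ with columns $\infty,0,4$. In $\Phi$ they read
$$\begin{pmatrix}\sigma&1\\1&\sigma\end{pmatrix},\qquad\begin{pmatrix}0&1&1\\1&0&1\\1&1&\sigma\end{pmatrix}.$$
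By (S), $\sigma^2=1$ and $\sigma=2$. So $3V=0$, $\sigma=-1$ and $\Phi=\Phi^0$. Lemma 7 applies with $H=\mathbb Z_3^k$, and it also gives existence. ∎
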